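\documentclass[a4paper, 10pt, notitlepage]{article}

\usepackage{amsmath, amsthm, amsfonts, hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\title{A short proof of the central limit theorem\\ for random quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the central limit theorem of Keating, Linden and Wells for the density of states of a ring of $n$ qubits with random nearest-neighbour interactions. One Gaussian integration by parts shows that the characteristic function obeys the differential equation of the normal law, up to the error in the trapezoidal rule. The Hamiltonian is never split into parts, and the error bound improves from $(4\sqrt2+9)t^2/\sqrt n$ to $16t^2/(27n)$, which is of the optimal order in $n$. The same calculation covers non-Gaussian couplings, general interaction graphs and local terms.

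\medskip
{\footnotesize\noindent AMS subject classification numbers: 60B20, 60F05, 82B10\\
Keywords: quantum spin chains, density of states, Gaussian integration by parts}
\end{abstract}

\section{Introduction}
The classical ensembles of random matrix theory take no account of which particles in a system interact. Keating, Linden and Wells \cite{KLW} studied ensembles that do, modelled on a ring of $n$ qubits in which only neighbours are coupled. They found that the averaged density of states tends to a Gaussian rather than to a semicircle. Their main theorem states that, for even $n$, its characteristic function satisfies
\begin{equation}\label{original}
  \left|\psi_n(t)-\e^{-\frac{t^2}{2}}\right|\leq\frac{\left(4\sqrt2+9\right)t^2}{\sqrt n}.
\end{equation}
The proof (see also \cite{Wells}) sorts the terms of the Hamiltonian into eighteen commuting families. The product of the eighteen exponentials is averaged exactly, and is then compared with the true exponential by means of a telescoping sum, a double-integral identity and bounds on the commutators of the families.

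Other routes to the Gaussian limit are known. The chain may be cut into blocks, as was done by Hartmann, Mahler and Hess \cite{HMH} and in \cite{KLW2}. Erd\H{o}s and Schr\"oder \cite{ES} used the moment method, and so reached general hypergraphs and non-symmetric couplings. These works do not state a bound of the form (\ref{original}), valid for all $t$. Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite{CBGAS} proved Berry--Esseen bounds for fixed Hamiltonians with bounded local terms, by cluster expansion for product states and by a considerably longer argument for correlated states. Buzinski and Meckes \cite{BM} took (\ref{original}) as the input for a rate of convergence in the bounded-Lipschitz distance.

The purpose of this paper is to prove (\ref{original}) by one short calculation, with no partition of the terms, no product formula and no expansion. The only property of the ring that enters is that each term anticommutes with at most sixteen others. The parity of $n$ plays no role, and the resulting bound is smaller by a factor of order $\sqrt n$.

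The tools are all classical. Proving a central limit theorem by showing that $\psi'(t)+t\psi(t)$ is small is the method of Stein \cite{Stein} and Tikhomirov \cite{Tikhomirov}, which is also the basis of the main theorem of \cite{CBGAS}. Combining Gaussian integration by parts with Duhamel's formula is standard in random matrix theory \cite{LP}, as is the approximate integration by parts used for other distributions \cite{KKP}. The commutator estimate (\ref{key}) below is a real-time analogue of an inequality of Harris \cite{Harris}, which Itoi \cite{Itoi} has applied, together with integration by parts, to disordered quantum spin systems. For the related Sachdev--Ye--Kitaev model, Benigni and Cipolloni \cite{BC} have recently proved a local law by resolvent methods, and He \cite{He} uses Gaussian integration by parts and commutators to study the spectral edge. What is offered here is the observation that these tools reduce (\ref{original}) to a few lines.

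Section \ref{model} recalls the ensemble and Section \ref{results} contains the proof. Other distributions, other geometries and local terms are treated in Sections \ref{uni}, \ref{geo} and \ref{local}. Section \ref{dis} shows that the rate $\frac1n$ cannot be improved. The three calculus identities that are used are derived in Appendix \ref{Int}.

\section{The basic ensemble}\label{model}
Let $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ be the Pauli matrices, and let $\sigma_j^{(a)}$ act as $\sigma^{(a)}$ on the $j$th factor of $\left(\mathbb{C}^2\right)^{\otimes n}$ and as the identity on the others. For $n\geq2$ the ensemble of \cite{KLW} is
\begin{equation}
  H_n=\sum_{j=1}^n\sum_{a,b=1}^3\alpha_{a,b,j}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)},
\end{equation}
where site $n+1$ is identified with site $1$, and the $\alpha_{a,b,j}$ are independent centred normal random variables of variance $\frac1{9n}$.

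Angular brackets denote the ensemble average. Write $\tau(M)=2^{-n}\Tr M$ and $\|M\|^2=\tau\left(MM^\dagger\right)$. The density of states $\mu_n$ is the average of the probability measure that gives mass $2^{-n}$ to each eigenvalue of $H_n$. Its characteristic function is
\begin{equation}
  \psi_n(t)=\left\langle\tau\left(\e^{\im tH_n}\right)\right\rangle.
\end{equation}

It is convenient to label the $m=9n$ terms by a single index:
\begin{equation}\label{single}
  H_n=\sum_{k=1}^m\alpha_kP_k,\qquad\qquad s_k^2=\left\langle\alpha_k^2\right\rangle,\qquad\qquad\sum_{k=1}^ms_k^2=1.
\end{equation}
Each $P_k$ is Hermitian with $P_k^2=I$, and any two of them either commute or anticommute. We write $l\sim k$ when $P_l$ and $P_k$ anticommute.

For $n\geq3$, a term anticommutes with the $4$ terms on its own bond that differ from it at exactly one site, and with the $6$ terms on each adjacent bond that differ from it at the shared site. For $n=2$ both bonds join the same qubits and the count is $4+4$. Hence, for every $k$,
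\begin{equation}\label{count}
  \#\{l:l\sim k\}\leq16,
\end{equation}
with equality when $n\geq3$.

\section{Central limit theorem}\label{results}
The following theorem contains (\ref{original}), because $\frac{16}{27n}<\frac{4\sqrt2+9}{\sqrt n}$.

\begin{theorem}[Bound on the characteristic function]\label{DOS}
  For every integer $n\geq2$ and every real $t$,
  \begin{equation}
    \left|\psi_n(t)-\e^{-\frac{t^2}{2}}\right|\leq\frac{16\,t^2}{27\,n}.
  \end{equation}
\end{theorem}

If the characteristic functions of a sequence of probability measures converge pointwise to that of a probability measure, then the sequence converges weakly to that measure (L\'evy's continuity theorem \cite{Bill}). This gives:

\begin{corollary}[Gaussian density of states]
  As $n\to\infty$, the measures $\mu_n$ converge weakly to the standard normal distribution.
\end{corollary}

The idea of the proof is that integration by parts turns $\psi_n'(t)$ into $-t$ times an integral over $[0,1]$, and that the trapezoidal approximation to this integral is exactly $\psi_n(t)$.

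\begin{proof}[Proof of Theorem \ref{DOS}]
Write $H=H_n$ and $\psi=\psi_n$. Since $\psi(-t)=\overline{\psi(t)}$, we may take $t\geq0$. Duhamel's formula (\ref{Duhamel}) gives
\begin{equation}\label{derivative}
  \frac{\partial}{\partial\alpha_k}\tau\left(P_k\e^{\im tH}\right)=\im t\int_0^1f_k(u)\di u,
  \qquad\text{where}\quad
  f_k(u)=\tau\left(P_k\e^{\im utH}P_k\e^{\im(1-u)tH}\right).
\end{equation}
Both traces are normalised traces of unitary matrices, so have modulus at most one. We may therefore differentiate $\psi$ under the average and apply Gaussian integration by parts (\ref{parts}) in each $\alpha_k$:
\begin{equation}\label{ibp}
  \psi'(t)=\im\sum_k\left\langle\alpha_k\,\tau\left(P_k\e^{\im tH}\right)\right\rangle
  =-t\sum_ks_k^2\left\langle\int_0^1f_k(u)\di u\right\rangle.
\end{equation}

Because $P_k^2=I$, we have $f_k(0)=f_k(1)=\tau\left(\e^{\im tH}\right)$. In an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_p$,
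\begin{equation*}
  f_k(u)=\frac1{2^n}\sum_{p,q}\left|(P_k)_{pq}\right|^2\e^{\im t\left(u\lambda_q+(1-u)\lambda_p\right)},
\end{equation*}
so that
\begin{equation*}
  \left|f_k''(u)\right|\leq\frac{t^2}{2^n}\sum_{p,q}\left|(P_k)_{pq}\right|^2(\lambda_p-\lambda_q)^2=t^2\,\|[H,P_k]\|^2.
\end{equation*}
The trapezoidal rule (\ref{trapezoid}) now yields
\begin{equation}\label{key}
  \left|\int_0^1f_k(u)\di u-\tau\left(\e^{\im tH}\right)\right|\leq\frac{t^2}{12}\,\|[H,P_k]\|^2.
\end{equation}

Next, $[H,P_k]=2\sum_{l\sim k}\alpha_lP_lP_k$. The $\alpha_l$ are independent and centred, so the cross terms in the squared norm average to zero, leaving $\left\langle\|[H,P_k]\|^2\right\rangle=4\sum_{l\sim k}s_l^2$. Combining this with (\ref{ibp}), (\ref{key}) and $\sum_ks_k^2=1$ gives
\begin{equation}\label{ode}
  \left|\psi'(t)+t\psi(t)\right|\leq\frac{D}{3}\,t^3,
  \qquad\text{where}\quad
  D=\sum_k\sum_{l\sim k}s_k^2s_l^2.
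\end{equation}

Finally, multiply by $\e^{t^2/2}$ and integrate, using $\psi(0)=1$:
\begin{equation}\label{integrate}
  \left|\e^{\frac{t^2}{2}}\psi(t)-1\right|
  \leq\frac D3\int_0^tx^3\e^{\frac{x^2}{2}}\di x
  \leq\frac D3\,t^2\int_0^tx\,\e^{\frac{x^2}{2}}\di x
  \leq\frac D3\,t^2\,\e^{\frac{t^2}{2}}.
\end{equation}
Thus $\left|\psi(t)-\e^{-t^2/2}\right|\leq\frac13Dt^2$, and $D\leq\frac{16}{9n}$ by (\ref{count}).
\end{proof}

\subsection{Universality}\label{uni}
The normal distribution was used only in the second equality of (\ref{ibp}), and the geometry of the ring only in the last line of the proof. Both can therefore be relaxed. By a Pauli string we mean a tensor product of $n$ matrices, each a Pauli matrix or the $2\times2$ identity.

\begin{theorem}[General terms and couplings]\label{universal}
  Let $H=\sum_{k=1}^m\alpha_kP_k$, where the $P_k$ are Pauli strings and the $\alpha_k$ are independent centred real random variables whose variances $s_k^2$ sum to one. Define $D$ as in (\ref{ode}), and let $L_\delta=\sum_k\left\langle|\alpha_k|^{2+\delta}\right\rangle$. If $0<\delta\leq1$ and $L_\delta<\infty$, then for every real $t$
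  \begin{equation}
    \left|\left\langle\tau\left(\e^{\im tH}\right)\right\rangle-\e^{-\frac{t^2}{2}}\right|\leq\frac D3\,t^2+4L_\delta|t|^\delta.
  \end{equation}
  If the $\alpha_k$ are normally distributed, the last term may be omitted.
\end{theorem}

\begin{proof}
For normal couplings the proof of Theorem \ref{DOS} applies unchanged. In general, take $t\geq0$, fix all the couplings except $\alpha=\alpha_k$, and put $g(\alpha)=\tau\left(P_k\e^{\im tH}\right)$. Equation (\ref{derivative}) shows that $|g'|\leq t$. Applying Duhamel's formula to each of the two exponentials in $f_k(u)$ shows that $|g''|\leq t\left(ut+(1-u)t\right)=t^2$. Hence
\begin{equation*}
  |g'(x)-g'(0)|\leq\min\left(2t,\,t^2|x|\right)\leq2t^{1+\delta}|x|^\delta.
\end{equation*}
Averaging over $\alpha$ alone, and using $\langle\alpha\rangle=0$ and $\langle\alpha^2\rangle=s_k^2$, we have
\begin{equation*}
  \langle\alpha g(\alpha)\rangle-s_k^2\langle g'(\alpha)\rangle
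  =\left\langle\alpha^2\int_0^1\big(g'(v\alpha)-g'(0)\big)\di v\right\rangle-s_k^2\big\langle g'(\alpha)-g'(0)\big\rangle.
\end{equation*}
H\"older's inequality gives $s_k^2\left\langle|\alpha|^\delta\right\rangle\leq\left\langle|\alpha|^{2+\delta}\right\rangle$, so the modulus of the right-hand side is at most $4t^{1+\delta}\left\langle|\alpha|^{2+\delta}\right\rangle$.

It follows that (\ref{ibp}) holds up to an error of at most $4L_\delta t^{1+\delta}$, and this term is added to the right-hand side of (\ref{ode}). Since $\int_0^tx^{1+\delta}\e^{x^2/2}\di x\leq t^\delta\e^{t^2/2}$, integrating as in (\ref{integrate}) finishes the proof.
\end{proof}

For the ring, $D\leq16\max_ks_k^2\leq16L_\delta^{2/(2+\delta)}$. The density of states therefore has a standard normal limit whenever Lyapunov's condition $L_\delta\to0$ holds for some $\delta>0$. The case $\delta>1$ reduces to $\delta=1$, because then $L_1\leq L_\delta^{1/\delta}$ by H\"older's inequality and $\sum_ks_k^2=1$. This proves \cite[Theorem 2]{KLW} without its further assumptions that the couplings are symmetric and have variances $o\left(n^{-1/2}\right)$.

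\subsection{General interaction graphs}\label{geo}
Let $\Gamma_n$ be a simple graph on the $n$ qubits, with $e_n\geq1$ edges and maximum degree $\Delta_n$. Place the nine terms $\sigma_j^{(a)}\sigma_{j'}^{(b)}$ on each edge $(j,j')$, with independent centred normal couplings of variance $\frac1{9e_n}$. Each edge meets at most $2(\Delta_n-1)$ others, so each term anticommutes with at most $4+12(\Delta_n-1)$ terms. Thus $D\leq\frac{12\Delta_n}{9e_n}$, and Theorem \ref{universal} gives:

\begin{corollary}[Graphs of qubits]
  The characteristic function of the density of states for this ensemble differs from $\e^{-t^2/2}$ by at most $\frac{4\Delta_n}{9e_n}t^2$.
\end{corollary}

A proper edge colouring with $c$ colours forces $\Delta_n\leq c$. The corollary therefore contains \cite[Theorem 3]{KLW}, where it is implicit that $e_n\to\infty$. The more general sufficient condition $\Delta_n/e_n\to0$ is the one found by Erd\H{o}s and Schr\"oder \cite{ES}.

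\subsection{Local terms}\label{local}
Suppose that the $3n$ terms $\sigma_j^{(a)}$ are added, with the variances normalised as in (\ref{single}). Each new term anticommutes with at most $2+6\Delta_n$ terms, and the count for each two-qubit term rises by $4$. Both counts are at most $12\Delta_n$, so Theorem \ref{universal} applies with $D\leq12\Delta_n\max_ks_k^2$. For normal couplings of equal variance the error is at most $\frac{4\Delta_n}{9e_n+3n}t^2$.

\section{Discussion and open questions}\label{dis}
\subsection{Speed of convergence}
It was left open in \cite[Section 5.1]{KLW} whether $\mu_n$ might approach its limit on the scale $2^{-n}$ of the mean level spacing. A moment calculation of the kind used in \cite{ES} shows that the order $\frac1n$ in Theorem \ref{DOS} is the true one. Nothing above depends on this calculation.

\begin{proposition}[The rate is attained]
  For $n\geq3$, we have $\e^{-\frac18}-\psi_n\left(\tfrac12\right)\geq\frac1{189\,n}$.
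\end{proposition}

\begin{proof}
Two of the $P_k$, chosen independently and uniformly, anticommute with probability $\theta=\frac{16}{9n}$. The odd moments of $\mu_n$ vanish by symmetry. By Wick's formula, $\left\langle\tau\left(H_n^{2r}\right)\right\rangle$ is a sum over the $(2r-1)!!$ pairings of $2r$ positions. Each pairing contributes the mean normalised trace of the product obtained by assigning an independent, uniformly chosen $P_k$ to each pair. This trace is $\pm1$. It equals $1$ unless two of the $r$ chosen matrices anticommute, which has probability at most $\binom r2\theta$. Hence
\begin{equation*}
  d_r=(2r-1)!!-\left\langle\tau\left(H_n^{2r}\right)\right\rangle
  \qquad\text{satisfies}\qquad
  0\leq d_r\leq(2r-1)!!\,r(r-1)\,\theta.
\end{equation*}
For $r=2$ only the crossing pairing can give $-1$, and $d_2=2\theta$. The moments are at most those of the normal law, so $\psi_n$ is the sum of its Taylor series and
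\begin{equation*}
  \e^{-\frac{t^2}{2}}-\psi_n(t)=\sum_{r\geq2}\frac{(-1)^rd_r\,t^{2r}}{(2r)!}
  \geq\theta t^4\left(\frac1{12}-\frac{\e^{t^2/2}-1}{4}\right).
\end{equation*}
Now put $t=\frac12$ and use $\e^{1/8}-1\leq\frac17$.
\end{proof}

Let $F_n$ and $\Phi$ be the distribution functions of $\mu_n$ and of the standard normal law. Integration by parts gives $\left|\psi_n(t)-\e^{-t^2/2}\right|\leq|t|\int|F_n-\Phi|\di\lambda$, and so $\int|F_n-\Phi|\di\lambda\geq\frac2{189n}$ for $n\geq3$. In this distance, exponentially fast convergence is ruled out.

Theorem \ref{DOS} does not decide whether $\sup_\lambda|F_n(\lambda)-\Phi(\lambda)|$ is also of order $\frac1n$. A proof by Fourier methods would need better control of $\psi_n(t)$ at large $t$.

\appendix
\section{Integral identities}\label{Int}
\emph{Duhamel's formula.} For square matrices $X$ and $Y$, integrating the derivative of $\e^{uY}\e^{(1-u)X}$ over $0\leq u\leq1$ gives $\e^Y-\e^X=\int_0^1\e^{uY}(Y-X)\e^{(1-u)X}\di u$. Put $Y=X+hZ$, divide by $h$ and let $h\to0$ to obtain
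\begin{equation}\label{Duhamel}
  \frac{\mathrm{d}}{\mathrm{d}h}\e^{X+hZ}\Big|_{h=0}=\int_0^1\e^{uX}Z\,\e^{(1-u)X}\di u.
\end{equation}

\emph{Gaussian integration by parts.} The density $\rho$ of a centred normal variable $\alpha$ of variance $s^2$ satisfies $x\rho(x)=-s^2\rho'(x)$. So, for bounded $g$ with a bounded continuous derivative,
\begin{equation}\label{parts}
  \langle\alpha\,g(\alpha)\rangle=s^2\langle g'(\alpha)\rangle.
\end{equation}

\emph{The trapezoidal rule.} For twice continuously differentiable $f:[0,1]\to\mathbb{C}$, two integrations by parts give
\begin{equation}\label{trapezoid}
  \left|\int_0^1f(u)\di u-\frac{f(0)+f(1)}{2}\right|
  =\left|\int_0^1\frac{u(1-u)}{2}f''(u)\di u\right|
  \leq\frac1{12}\max_{0\leq u\leq1}|f''(u)|.
\end{equation}

\end{document}
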